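\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oi}{O(k^{-\infty})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
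\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Universality and Its Breakdown in BCS Theory\\ at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the high--density limit of BCS theory for radial interactions $V$ with no sign condition on $V$ or $\hat V$, allowing in particular a repulsive core. The limit is governed by the X--ray transform $X(b)$ of $V$ at impact parameter $b$. If $X$ takes negative values, then the condensation energy, the density of states and, in mean, the modulus of the gap function on the Fermi sphere obey the universal $s$--wave formulas at all temperatures. This holds even when the angular momentum of the Cooper pairs diverges. For the energy gap $\Xi$ there is a dichotomy. If $X$ has a unique non--degenerate minimum at $b_*$, then at zero temperature $\Xi/T_c$ tends to $\pi\E^{-\gamma}$ if $b_*=0$ and to zero if $b_*>0$.
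\end{abstract}

\section{Introduction and Main Results}

In the Bardeen--Cooper--Schrieffer (BCS) theory \cite{bcs} (see \cite{hs16} for a mathematical survey), fermions with pair potential $V$, chemical potential $\mu$ and temperature $T\ge0$ are described by a solution of the gap equation
\begin{equation}\label{eq:gap}
\Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\frac{\Delta(q)}{K_T^\Delta(q)}\ud q\,,
\qquad K_T^\Delta=\frac{E_\Delta}{\tanh(E_\Delta/2T)}\,.
\end{equation}
Here $E_\Delta(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$, the hat denotes the unitary Fourier transform, and $K_0^\Delta=E_\Delta$. Non--trivial solutions exist below a critical temperature $T_c$. One of the best known predictions of the theory is that the energy gap
\[
\Xi=\inf_p E_\Delta(p)
\]
at zero temperature satisfies
\begin{equation}\label{eq:ratio}
\frac{\Xi}{T_c}\approx\pi\E^{-\gamma}\approx1.764
\end{equation}
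regardless of the interaction, with $\gamma$ the Euler--Mascheroni constant.

Relation \eqref{eq:ratio} was proved at weak coupling by Hainzl and Seiringer \cite{hs08} and at low density by Lauritsen \cite{lauritsen}. At high density, $\mu\to\infty$, it was proved by Henheik and Lauritsen \cite{hl22}, building on Henheik's asymptotics for $T_c$ \cite{henheik}. The weak--coupling result has since been extended to lower dimensions \cite{hlr} and to positive temperature \cite{lt,hl25}.

In three dimensions all these results concern $s$--wave pairing, which is either assumed or enforced through the condition $\hat V\le0$. This condition makes $V$ most attractive at the origin. It therefore excludes the repulsive core present in the interactions of atoms and nucleons. For pairs with a fixed angular momentum $\ell\geq 1$ one expects formulas that depend on $\ell$ \cite{am,hl25}, since no spherical harmonic of positive degree has constant modulus \cite{fkt,gichev}. The question is thus what remains of universality for a general interaction.

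We answer this question at high density. The answer is expressed through the X--ray transform
\begin{equation}\label{eq:X}
X(b)=\int_\R V\big(\sqrt{b^2+z^2}\big)\ud z\,,\qquad X_*=\inf_{b\ge0}X(b)\,,
\end{equation}
which is, up to a factor, the eikonal scattering phase. The pairs select an impact parameter $b_*$ at which $X$ is minimal, and hence an angular momentum close to $b_*\sqrt\mu$. Theorem \ref{thm:univ} shows that the free energy and the density of states are those of an $s$--wave superconductor, whatever the value of $b_*$. Theorem \ref{thm:gap} shows that, for a unique non--degenerate minimum, \eqref{eq:ratio} holds if and only if $b_*=0$. Otherwise $\Xi/T_c\to0$, and every minimizer breaks the rotation symmetry. The latter case includes potentials that are smooth and everywhere attractive. The proofs are in Section \ref{sec:proofs}.

\subsection{Preliminaries}

We use the variational formulation of \cite{hhss,hs16}. A state is a matrix--valued function
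\[
\Gamma(p)=\begin{pmatrix}\nu(p)&\hat\alpha(p)\\ \overline{\hat\alpha(p)}&1-\nu(p)\end{pmatrix},\qquad 0\le\Gamma\le1\,,
\]
with $(1+p^2)\nu\in L^1(\R^3)$ and $\alpha\in H^1(\R^3)$. Its free energy is
\begin{equation}\label{eq:F}
\cF_T(\Gamma)=\int_{\R^3}\big[(p^2-\mu)\nu+T\tr\Gamma\log\Gamma\big]\ud p+\int_{\R^3}V|\alpha|^2\ud x-F_{\rm n}\,.
\end{equation}
The constant $F_{\rm n}$ is chosen such that the minimum over states with $\alpha=0$ is zero.

We treat two settings at once. Either no symmetry is imposed, as in \cite{hl22}, or $\Gamma$ is required to be even in $p$ (spin singlet pairing), as in \cite{hl25}. The set of allowed angular momenta is $I=\N_0$ or $I=2\N_0$, respectively. In the second setting all operators are restricted to even functions.

For radial $V\in L^1\cap L^{3/2}$, minimizers of $\cF_T$ exist \cite{hhss}, but they need not be unique. The gap function of a minimizer is $\Delta=-2\widehat{V\alpha}$. The first integral in \eqref{eq:F} is convex in $\Gamma$. Hence a minimizer also minimizes the functional in which the interaction is replaced by its linearization $-\operatorname{Re}\int\overline\Delta\hat\alpha$. That problem can be solved pointwise in $p$, and its solution is the state $\Gamma_\Delta$ with
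\begin{equation}\label{eq:GammaDelta}
\hat\alpha=\frac{\Delta}{2K_T^\Delta}\,,\qquad \nu=\frac12-\frac{p^2-\mu}{2K_T^\Delta}\,.
\end{equation}
Thus $(K_T^\Delta+V)\alpha=0$, which is \eqref{eq:gap}. With $K_T=K_T^0$, the critical temperature is \cite{hhss}
\[
T_c=\inf\{T>0: K_T+V\ge0\}\,.
\]

The universal gap curve is defined as follows. For $0\le\tau\le1$ and $s>0$ let
\[
n_\tau(s)=\int_\R\left(\frac{\tanh(z/2)}{z}-\frac{\tanh(\sqrt{z^2+s}/2\tau)}{\sqrt{z^2+s}}\right)\ud z\,,
\]
where the second hyperbolic tangent equals $1$ if $\tau=0$. This function increases with $s$, and $f(\tau)\ge0$ is defined by $n_\tau(f(\tau)^2)=0$. The function $f$ is continuous and decreases from $f(0)=\pi\E^{-\gamma}$ to $f(1)=0$, see \cite{lt,hl25}. One has $n_0(s)=\log(s/f(0)^2)$.

\subsection{Results}

\begin{defi}[Admissible potentials]\label{def:adm}
A real radial function $V\in L^{3/2}(\R^3)$ is \emph{admissible} if
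\begin{enumerate}[(a)]
\item $V$ is bounded from below, smooth on $\R^3\setminus\{0\}$, and $|\partial^\beta V(x)|\le C_\beta|x|^{-6}$ for $|x|\ge1$ and all multi--indices $\beta$,
\item $X_*<0$, and
\item $V$ is smooth at the origin, or else $X_*<X(0)\le\infty$.
\end{enumerate}
\end{defi}

\noindent
Assumption (a) allows van der Waals tails, and (c) allows singular repulsive cores. Assumption (b) asks that $V$ be attractive on average along some line. It makes the system superconducting at all high densities.

\begin{prop}\label{prop:Tc}
Let $V$ be admissible. Then $T_c>0$ for large $\mu$, and
\[
\log T_c=-\frac{2\pi\sqrt\mu}{|X_*|}+O(\log^2\mu)\,.
\]
\end{prop}

\noindent
The leading term is an explicit form of the asymptotics in \cite[Theorem 1]{henheik}. Our first main result holds for every admissible potential.

\begin{thm}[Universality]\label{thm:univ}
Let $V$ be admissible. Let $0\le T<T_c$, put $\tau=T/T_c$ and $f=f(\tau)$, and let $\Delta$ be the gap function of any minimizer of $\cF_T$. As $\mu\to\infty$, uniformly in $T$ and in the choice of the minimizer,
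\begin{align}
\int_{\Sph^2}\left|\frac{|\Delta(\sqrt\mu\,\omega)|^2}{T_c^2}-f^2\right|\ud\omega&=O(\mu^{-1/16}\log\mu)\,,\label{eq:mean}\\
\min\cF_T&=\frac\pi2\sqrt\mu\,T_c^2\left(\int_0^{f^2}n_\tau(s)\ud s+O(\mu^{-1/8}\log^2\mu)\right),\label{eq:energy}
\end{align}
and, for every fixed $a>0$,
\begin{equation}\label{eq:dos}
\big|\{p\in\R^3:E_\Delta(p)\le aT_c\}\big|=4\pi\sqrt\mu\,T_c\Big(\sqrt{(a^2-f^2)_+}+o(1)\Big)\,.
\end{equation}
\end{thm}

\noindent
At $T=0$, \eqref{eq:energy} is the BCS condensation energy $-\frac\pi2\sqrt\mu\,(\pi\E^{-\gamma}T_c)^2(1+o(1))$. Formula \eqref{eq:dos} is the integrated BCS density of states. The energy gap, however, is an infimum and can be determined by a vanishing fraction of the Fermi sphere. Our second main result says when this happens.

\begin{thm}[Dichotomy for the energy gap]\label{thm:gap}
In the setting of Theorem \ref{thm:univ}, suppose that $X$ attains its minimum at a single point $b_*\ge0$ and that $X''(b_*)>0$.
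\begin{enumerate}[(a)]
\item If $b_*=0$, then for every $N$, uniformly in $T$,
\[
\frac{\Xi}{T_c}=f(\tau)+O(\mu^{-N})\,.
\]
Moreover, $\Delta/T_c$ is constant on the Fermi sphere up to an error $O(\mu^{-N})$.
\item If $b_*>0$, then uniformly in $T$,
\[
\frac{\Xi}{T_c}=O\big(\mu^{-1/16}(\log\mu)^{3/2}\big)\,.
\]
Moreover, $\Delta(\sqrt\mu\,\cdot)/T_c$ differs by $o(1)$ in $L^2(\Sph^2)$ from a sum of spherical harmonics of degrees $(b_*+o(1))\sqrt\mu$. For fixed $\tau<1$ and large $\mu$, the function $\Delta$ is neither radial nor real up to a constant phase.
\end{enumerate}
\end{thm}

\noindent
In the singlet setting, the last statement means that both rotation and time--reversal symmetry are spontaneously broken. At zero temperature we obtain the following.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:gap}, at $T=0$,
\[
\lim_{\mu\to\infty}\frac\Xi{T_c}=\begin{cases}\pi\E^{-\gamma}&\text{if } b_*=0\,,\\ 0&\text{if } b_*>0\,.\end{cases}
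\]
\end{cor}

\begin{rmk}[Examples]
Both cases of Theorem \ref{thm:gap} are stable under small smooth radial perturbations of $V$.
\begin{enumerate}[(i)]
\item For smooth $V$ we have, with $J_0$ the Bessel function,
\begin{equation}\label{eq:hankel}
X(b)=\sqrt{2\pi}\int_0^\infty\hat V(q)J_0(qb)\,q\ud q\,.
\end{equation}
So smooth admissible potentials with $\hat V\le0$ belong to case (a). For them Corollary \ref{cor} recovers the universality proved in \cite{hl22}.
\item Let $V(x)=A\E^{-x^2/a^2}-\E^{-x^2}$ with $A>0$ and $0<a<1$. Then $\hat V$ is positive at large momenta, and $X(b)=\sqrt\pi\,(Aa\,\E^{-b^2/a^2}-\E^{-b^2})$. Case (a) applies if $A<a$, and case (b) applies if $A>a$. For $a<A<1$ the potential is negative everywhere, and yet \eqref{eq:ratio} fails.
\item The potential $V(x)=(A\E^{-2|x|}-\E^{-|x|})/|x|$ with $A>1$ has a repulsive Yukawa core, as in models of the nuclear force. It belongs to case (b).
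\end{enumerate}
\end{rmk}

\begin{rmk}[Mechanism and scope]
Near the optimal angular momentum $\ell_*$, about $\mu^{1/4}$ partial waves have critical temperatures comparable to $T_c$. They can be superposed into a travelling wave on the Fermi sphere whose modulus is nearly constant. This gives Theorem \ref{thm:univ}. A related mixing of partial waves is discussed for color superconductors by Feng, Hou and Ren \cite{fhr}. A maximum principle shows that a travelling wave cannot cover the whole sphere, which gives Theorem \ref{thm:gap}(b).

We do not determine the global pattern of this wave, nor whether $\Xi$ vanishes exactly in case (b). The exponents are not optimized. The attractive singularities at the origin that are allowed in \cite{hl22} are not covered here.
\end{rmk}

\section{Proofs}\label{sec:proofs}

Throughout, $k=\sqrt\mu$ is large and $\xi=p^2-\mu$. The constants $C,c>0$ depend only on $V$. We write $a\asymp b$ if $ca\le b\le Ca$, and $\Oi$ for a quantity bounded by $C_Nk^{-N}$ for every $N$. Norms without subscript are $L^2$ norms or operator norms. For a function $h$ on $\Sph^2$, $h_\ell$ is its component of degree $\ell$. The operator $\cL$ is minus the Laplacian on $\Sph^2$, with eigenvalues $\ell(\ell+1)$. For a number $r$, we regard $K_T^r$ as a function of $\xi\in\R$.

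As in \cite{fhns,hs08,henheik}, we separate the singular contribution of the Fermi sphere from a regular remainder. Let $(\fF\psi)(\omega)=\hat\psi(k\omega)$ for $\omega\in\Sph^2$, and put
\[
H=|\xi|+\Lambda\,,\qquad\Lambda=\E^{-\log^2k}\,.
\]
Thus $\Lambda=\Oi$, but $\Lambda$ will turn out to be much larger than $T_c$. We show in Section \ref{sec:aux} that $H+V\ge H/2$, so we may define
\[
\sT=V-V(H+V)^{-1}V\,,\qquad \cT=\frac k2\,\fF\sT\fF^*\,.
\]
The compact operator $\cT$ on $L^2(\Sph^2)$ acts on spherical harmonics of degree $\ell$ as a real number $t_\ell$. Let $t_*=\min_{\ell\in I}t_\ell$, and let $\ell_*\in I$ be a point where the minimum is attained.

\begin{lem}\label{lem:spec}
Let $V$ be admissible.
\begin{enumerate}[(a)]
\item We have $4\pi k\,t_*=X_*+O(k^{-1}\log^2k)$. The distance from $\ell_*/k$ to the set of minimum points of $X$ tends to zero. For $|\ell-\ell_*|\le\sqrt k$ we have $t_\ell-t_*\le Ck^{-3}(\ell-\ell_*)^2$.
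\item Under the assumptions of Theorem \ref{thm:gap},
\[
t_\ell-t_*\ge ck^{-3}\min\{(\ell-\ell_*)^2,k^2\}\qquad\text{for }\ell\in I\text{ with }|\ell-\ell_*|>2\,.
\]
If $b_*=0$, then $\ell_*=0$ and this bound holds for all $\ell$.
\item For fixed $N$ and large $k$, $\sum_{2\ell_*<\ell\le k^N}(2\ell+1)t_\ell^2\le C$.
\end{enumerate}
\end{lem}

\noindent
In particular $t_*<0$ and $|t_*|\asymp k^{-1}$. We put
\[
\cG=1+\cT/|t_*|\ge0\,,
\]
and denote its eigenvalues by $\cG_\ell=(t_\ell-t_*)/|t_*|$.

The nonlinearity enters through $n=n_\tau$ and
\[
W(s)=\int_{f^2}^sn(s')\ud s'\ge0\,.
\]
The partial fraction expansion $1/K_T^{\sqrt s}=2T\sum_{j\in\mathbb Z}(\xi^2+s+(2j+1)^2\pi^2T^2)^{-1}$, or a direct computation if $T=0$, gives
\begin{equation}\label{eq:dK}
-\partial_s\frac1{K_T^{\sqrt s}}\asymp(\xi^2+s+T^2)^{-3/2}\,.
\end{equation}
Hence $n'(s)\asymp(s+\tau^2)^{-1}$. Note that $f^2+\tau^2\asymp1$. With $z=(r^2+\tau^2)/(f^2+\tau^2)$ we get $|n(r^2)|\asymp|\log z|$ and $W(r^2)\asymp z\log z-z+1$. Therefore, uniformly in $\tau\in[0,1)$ and $r\ge0$,
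\begin{equation}\label{eq:W}
c\,\frac{(r^2-f^2)^2}{1+r^2}\le W(r^2)\le C\log(2+r)\,(r-f)^2\,,\qquad r^2n(r^2)^2\le C\log(2+r)\,W(r^2)\,.
\end{equation}

For $T>0$ define
\[
m(T)=\int_\R\Big(\frac1{K_T}-\frac1H\Big)\ud\xi=2\log\frac{2\E^\gamma\Lambda}{\pi T}\,.
\]
The next lemma reduces the minimization of $\cF_T$ to a problem on the Fermi sphere.

\begin{lem}\label{lem:main}
Let $V$ be admissible. Then $T_c>0$, and $m:=m(T_c)=|t_*|^{-1}+\Oi$. For $0\le T<T_c$ let $\Delta$ be the gap function of a minimizer, and put
\begin{equation}\label{eq:uyw}
u(\omega)=\Delta(k\omega)/T_c\,,\qquad y=n(|u|^2)\,u\,,\qquad w=mu-y\,.
\end{equation}
Define $\cE$ by
\begin{equation}\label{eq:defE}
\min\cF_T=\frac k8\,T_c^2\Big(4\pi\int_0^{f^2}n(s)\ud s+\cE\Big)\,.
\end{equation}
Let $\eta=(k\ell_*^2)^{-1/4}\log^2k$ if $\ell_*\ge1$, and $\eta=0$ if $\ell_*=0$. Then, uniformly in $T$,
\begin{gather}
\|\Delta\|_\infty+\|\nabla\Delta\|_\infty\le k^CT_c\,,\qquad\|\cL u\|\le k^C\,,\label{eq:apriori}\\
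\|\cG u-\cT y\|=\Oi\,,\label{eq:redeq}\\
\int_{\Sph^2}W(|u|^2)\ud\omega+\frac1k\ip{w}{\cG w}+|\cE|\le C\eta+\Oi\,.\label{eq:small}
\end{gather}
\end{lem}

\noindent
Lemma \ref{lem:main} is proved in Section \ref{sec:main}. The last ingredient is a quantitative version of Gichev's theorem \cite{gichev} that a non--constant complex eigenfunction of $\cL$ has a zero.

\begin{lem}\label{lem:zero}
For every complex--valued $v\in C^2(\Sph^2)$ and every $\lambda>0$,
\[
\min_{\Sph^2}|v|\le2\,\|(1-\lambda^{-2}\cL)v\|_\infty\,.
\]
\end{lem}

\noindent
Lemmas \ref{lem:spec} and \ref{lem:zero} are proved in Section \ref{sec:aux}.

\begin{proof}[Proof of Proposition \ref{prop:Tc} and Theorem \ref{thm:univ}]
By Lemmas \ref{lem:spec} and \ref{lem:main}, $m(T_c)=4\pi k/|X_*|+O(\log^2k)$. This is Proposition \ref{prop:Tc}. In particular $T_c\le\E^{-ck}$.

Since $\eta\le k^{-1/4}\log^2k$, \eqref{eq:energy} follows from \eqref{eq:small}. By \eqref{eq:small} and \eqref{eq:W} we have $\|u\|\le C$, and the Cauchy--Schwarz inequality gives
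\[
\int_{\Sph^2}\big||u|^2-f^2\big|\le C\Big(\int_{\Sph^2}W(|u|^2)\Big)^{1/2}\big(4\pi+\|u\|^2\big)^{1/2}\le Ck^{-1/8}\log k\,.
\]
This is \eqref{eq:mean}. By \eqref{eq:apriori},
\begin{equation}\label{eq:shell}
\Delta(p)=T_c\big(u(p/|p|)+\Oi\big)\qquad\text{for }|\xi|\le k^CT_c\,.
\end{equation}
As $\ud p=\frac12|p|\ud\xi\ud\omega$, the volume in \eqref{eq:dos} equals $kT_c\big(\int_{\Sph^2}\sqrt{(a^2-|u|^2)_+}\ud\omega+o(1)\big)$. Now \eqref{eq:dos} follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By \eqref{eq:shell}, $\Xi/T_c=\min|u|+\Oi$. By \eqref{eq:W}, \eqref{eq:apriori} and \eqref{eq:small},
\begin{equation}\label{eq:y}
\|y\|^2\le C\eta\log k+\Oi\,.
\end{equation}
For every $\ell$ with $\cG_\ell\ge ck^{-2}$, \eqref{eq:redeq} and $t_\ell=|t_*|(\cG_\ell-1)$ give
\begin{equation}\label{eq:ul}
\|u_\ell\|\le\frac{|t_\ell|}{\cG_\ell}\|y_\ell\|+\Oi\le\frac Ck\Big(1+\frac1{\cG_\ell}\Big)\|y_\ell\|+\Oi\,.
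\end{equation}

(a) Here $\ell_*=0$ and $\eta=0$. By Lemma \ref{lem:spec}(b), $\cG_\ell\ge ck^{-2}$ for all $\ell\ge1$. So \eqref{eq:redeq} and \eqref{eq:y} imply $\|u-u_0\|=\Oi$. The Lipschitz constant of $u$ is at most $k^C$, and hence also $\|u-u_0\|_\infty=\Oi$. Finally, \eqref{eq:small} and \eqref{eq:W} give $|u_0|=f+\Oi$.

(b) Here $\ell_*/k\to b_*>0$, so $\eta\asymp k^{-3/4}\log^2k$. Write
\[
j=\ell-\ell_*\,,\qquad\lambda^2=\ell_*(\ell_*+1)\,,\qquad v=\sum_{\ell\le2\ell_*}u_\ell\,.
\]
We use repeatedly that $\|u_\ell\|_\infty\le\sqrt{2\ell+1}\,\|u_\ell\|$.

For $\ell>2\ell_*$ we have $\cG_\ell\ge c$. For $2\ell_*<\ell\le k^N$ we use the first inequality in \eqref{eq:ul}, Lemma \ref{lem:spec}(c) and the Cauchy--Schwarz inequality. For $\ell>k^N$ we use $\|\cL u\|\le k^C$. If $N$ is large enough, we obtain
\begin{equation}\label{eq:high}
\|u-v\|_\infty\le C\|y\|+k^{-1}\le Ck^{-3/8}(\log k)^{3/2}\,.
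\end{equation}

For $\ell\le2\ell_*$ with $|j|>2$ we have $\cG_\ell\ge cj^2/k^2$. Since $u=(w+y)/m$ and $m\asymp k$, \eqref{eq:small} and \eqref{eq:y} imply
\begin{equation}\label{eq:conc}
\sum_{\ell\le2\ell_*}j^2\|u_\ell\|^2\le4\|u\|^2+C\ip w{\cG w}+C\|y\|^2\le Ck\eta\,.
\end{equation}
Together with \eqref{eq:high}, this shows that the degrees with $|j|>k^{1/4}$ contribute $o(1)$ to $\|u\|$, as claimed.

For $\ell\le2\ell_*$ we also have $|1-\lambda^{-2}\ell(\ell+1)|\le C|j|/k$. We use \eqref{eq:conc} for $|j|\le\sqrt k$. For $|j|>\sqrt k$ we use \eqref{eq:ul} in the form $\|u_\ell\|\le Ckj^{-2}\|y_\ell\|+\Oi$. This yields
\begin{align}
\|(1-\lambda^{-2}\cL)v\|_\infty&\le Ck^{-1/2}\sum_{\ell\le2\ell_*}|j|\,\|u_\ell\|\nonumber\\
&\le Ck^{-1/2}\big(k^{1/4}(k\eta)^{1/2}+k^{3/4}\|y\|\big)\le Ck^{-1/8}(\log k)^{3/2}\,.\label{eq:helm}
\end{align}
Lemma \ref{lem:zero} and \eqref{eq:high} now give $\min|u|\le Ck^{-1/8}(\log k)^{3/2}$. This is the bound on $\Xi$.

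Finally fix $\tau<1$, so that $f>0$. By \eqref{eq:mean} and \eqref{eq:high}, $\||v|-f\|\to0$. Since $\|u_0\|\to0$, the function $\Delta$ is not radial. Suppose that $u$, and hence $v$, were real after multiplication by a constant phase, along a sequence $k\to\infty$. By averaging over the center, we find a geodesic disc of radius $1/\lambda$ on which the mean of $(|v|-f)^2$ tends to zero. Rescale it to the unit disc in normal coordinates. By \eqref{eq:helm} and interior elliptic estimates, a subsequence of the rescaled functions converges locally in $L^2$ to a real solution of $\nabla^2\phi+\phi=0$ with $|\phi|=f$. Such a function is a non--zero constant, which is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:main}

The errors made in the reduction will be $\Oi$, so polynomial bounds on all operators suffice. Let $\cY$ be the space of functions $\psi=|V|^{1/2}h$ with $h\in L^2$ vanishing where $V$ does, and put $\|\psi\|_\cY=\|h\|$. The dual norm is $\|\Phi\|_*=\||V|^{1/2}\Phi\|$. Since $(1+x^2)V\in L^1$ and $V\in L^{3/2}$, Sobolev's inequality gives
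\begin{equation}\label{eq:Y}
\|\hat\psi\|_\infty+\|\nabla\hat\psi\|_\infty+\|\psi\|_{H^{-1}}\le C\|\psi\|_\cY\,.
\end{equation}
We also need the trace bound, with $\jx=(1+x^2)^{1/2}$,
\begin{equation}\label{eq:trace}
r^2\int_{\Sph^2}|\hat\psi(r\omega)|^2\ud\omega\le\|\jx\psi\|^2\,,\qquad r>0\,.
\end{equation}
It follows by applying $\sup_r\|F(r)\|^2\le2\|F\|\,\|F'\|$ to the $L^2(\Sph^2)$--valued function $F(r)=r\hat\psi(r\,\cdot)$. For $\psi\in\cY$ and $|\beta|\le2$, the function $x^\beta\psi$ is integrable on the unit ball and lies in $\jx^{-1}L^2$ outside of it. Hence
\begin{equation}\label{eq:H2}
\|\cL\fF\psi\|\le Ck^2\|\psi\|_\cY\,.
\end{equation}

Splitting momenta at $|p|=2k$ and using \eqref{eq:Y}, we find $\ip\psi{H^{-1}\psi}\le k^2\|\psi\|_\cY^2$. Together with $H+V\ge H/2$, this shows that
\[
\sT=|V|^{1/2}S|V|^{1/2}\qquad\text{with }S=S^*\text{ and }\|S\|\le Ck^2\,.
\]
In particular $\|\cT\|\le k^C$. The definition of $\sT$ gives two identities. For $\psi\in\cY$ and $\|\Phi\|_*<\infty$,
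\begin{equation}\label{eq:LS}
\psi=-V(H^{-1}\psi+\Phi)\quad\Longleftrightarrow\quad\psi=-\sT\Phi\,.
\end{equation}
For $\beta\in H^1$ and $\beta'=\beta+(H+V)^{-1}V\Phi$,
\begin{equation}\label{eq:square}
\ip\beta{H\beta}+\int V|\beta+\Phi|^2=\ip\Phi{\sT\Phi}+\ip{\beta'}{(H+V)\beta'}\,.
\end{equation}

For any $\psi\in\cY$ and $\Delta=\hat\psi$, \eqref{eq:GammaDelta} defines a state, by \eqref{eq:Y}. The pointwise minimum of $\xi\nu+T\tr\Gamma\log\Gamma-\operatorname{Re}\overline\Delta\hat\alpha$ equals $\xi/2-T\log(2\cosh(E_\Delta/2T))$. Its derivative with respect to $|\Delta|^2$ is $-1/(4K_T^\Delta)$. Consequently
\begin{equation}\label{eq:exact}
\cF_T(\Gamma_\Delta)=\ip\alpha{(K_T^\Delta+V)\alpha}-\frac14\int_{\R^3}B(\xi,|\Delta(p)|)\ud p\,,
\end{equation}
where
\[
B(\xi,r)=\int_0^{r^2}\bigg(\frac1{K_T^{\sqrt s}}-\frac1{K_T^r}\bigg)\ud s\,.
\]
The following lemma, proved in Section \ref{sec:aux}, evaluates the singular terms on the Fermi sphere.

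\begin{lem}\label{lem:local}
Let $\psi\in\cY$, and let $\Delta$ be either $\hat\psi$ or $0$, with $T>0$ in the second case. Assume $2T+\|\Delta\|_\infty\le\Lambda$, and put $M(\omega)=\int_\R\big(1/K_T^{\Delta(k\omega)}-1/H\big)\ud\xi$. Then
\begin{gather*}
(K_T^\Delta)^{-1}\psi=H^{-1}\psi+\frac k2\,\fF^*(M\fF\psi)+\rho\,,\qquad\|\rho\|_*=\Oi\|\psi\|_\cY\,,\\
\int_{\R^3}B(\xi,|\Delta(p)|)\ud p=\frac k2\int_{\Sph^2}\int_\R B(\xi,|\Delta(k\omega)|)\ud\xi\ud\omega+\Oi\|\psi\|_\cY^2\,.
\end{gather*}
\end{lem}

\noindent
We first locate $T_c$ and prove the a priori bounds.

\begin{prop}\label{prop:apriori}
We have $T_c>0$ and $m(T_c)=|t_*|^{-1}+\Oi$. For $T<T_c$, every minimizer satisfies $\|V\alpha\|_\cY\le k^CT_c$. In particular \eqref{eq:apriori} holds.
\end{prop}

\begin{proof}
Let $0<T\le\Lambda/2$ with $m(T)\le k^2$. Then $D=K_T^{-1}-H^{-1}\ge0$. Whenever $\alpha=\beta+D^{1/2}h$, the Cauchy--Schwarz inequality gives $\ip\alpha{K_T\alpha}\le\ip\beta{H\beta}+\|h\|^2$. Equality holds for $\beta=H^{-1}K_T\alpha$ and $h=D^{1/2}K_T\alpha$. By \eqref{eq:square} with $\Phi=D^{1/2}h$,
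\begin{equation}\label{eq:BS}
\ip\alpha{(K_T+V)\alpha}\le\ip h{(1+D^{1/2}\sT D^{1/2})h}+\ip{\beta'}{(H+V)\beta'}\,,
\end{equation}
with equality for this particular decomposition. Since $\beta'=0$ can be arranged for any $h$, we have $K_T+V\ge0$ if and only if $D^{1/2}\sT D^{1/2}\ge-1$.

For bounded $Q$, the operators $Q^*SQ$ and $(QQ^*)^{1/2}S(QQ^*)^{1/2}$ have the same non--zero spectrum. We apply this to
\[
Q_1=|V|^{1/2}D^{1/2}\qquad\text{and}\qquad Q_2=(km(T)/2)^{1/2}|V|^{1/2}\fF^*\,.
\]
By Lemma \ref{lem:local} with $\Delta=0$, $\|Q_1Q_1^*-Q_2Q_2^*\|=\Oi$. The square roots of these two operators then also differ by $\Oi$. As $\|Q_2\|\le k^C$ and $\|S\|\le Ck^2$, we get
\begin{equation}\label{eq:infspec}
\inf\spec D^{1/2}\sT D^{1/2}=m(T)\,t_*+\Oi\,.
\end{equation}
Now $K_T$ increases with $T$, and $|t_*|\asymp k^{-1}$. Applying \eqref{eq:infspec} at the temperatures with $m(T)|t_*|=1\pm k^{-N}$ proves the first claim. In particular $T_c\le\E^{-ck}$.

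Let $\alpha$ belong to a minimizer at $T<T_c$. Since $(K_T^\Delta+V)\alpha=0$, $K_T^\Delta\ge|\xi|$ and $|\hat\alpha|\le1/2$,
\[
\ip\alpha{(K_{2T_c}+V)\alpha}\le\frac14\int_{\R^3}(K_{2T_c}-|\xi|)\ud p\le CkT_c^2\,.
\]
At temperature $2T_c$ we have $m(2T_c)=m(T_c)-2\log2$, so \eqref{eq:infspec} gives $1+D^{1/2}\sT D^{1/2}\ge c/k$. The case of equality in \eqref{eq:BS} then yields $\|h\|+\|H^{1/2}\beta'\|\le CkT_c$. Since
\[
\alpha=\beta'+\big(1-(H+V)^{-1}V\big)D^{1/2}h\,,
\]
we conclude that $\|V\alpha\|_\cY=\|\alpha\|_*\le k^CT_c$. Now \eqref{eq:apriori} follows from \eqref{eq:Y} and \eqref{eq:H2}.
\end{proof}

\noindent
Let now $T<T_c$, and let $\psi\in\cY$ be any function with $\|\psi\|_\cY\le k^CT_c$. Put $\Delta=\hat\psi$, and define $\alpha$ by \eqref{eq:GammaDelta} and $u,y,w$ by \eqref{eq:uyw}. In Lemma \ref{lem:local} we then have $M=m-n(|u|^2)$ and
\[
\int_\R B(\xi,T_c|u|)\ud\xi=T_c^2\Big(|u|^2n(|u|^2)-\int_0^{|u|^2}n(s)\ud s\Big)\,.
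\]
Therefore
\begin{equation}\label{eq:alpha}
2\alpha=H^{-1}\psi+\frac k2T_c\,\fF^*w+\rho\,,\qquad\|\rho\|_*=\Oi\,T_c\,.
\end{equation}
Moreover, let $\cE(\psi)$ be defined as in \eqref{eq:defE} with $\cF_T(\Gamma_\Delta)$ on the left. Then \eqref{eq:exact} becomes
\begin{equation}\label{eq:Epsi}
\cE(\psi)=\frac8{kT_c^2}\ip\alpha{(K_T^\Delta+V)\alpha}+\int_{\Sph^2}W(|u|^2)-\ip uy+\Oi\,.
\end{equation}
We use these two formulas for both the lower and the upper bound on $\cE$.

\begin{prop}\label{prop:lower}
Every minimizer satisfies \eqref{eq:redeq} and
\[
\frac12\int_{\Sph^2}W(|u|^2)+\frac1m\ip w{\cG w}\le\cE+\Oi\,.
\]
\end{prop}

\begin{proof}
Take $\psi=-2V\alpha$. By \eqref{eq:alpha} and \eqref{eq:LS}, $\psi=-\sT(\frac k2T_c\fF^*w+\rho)$. Applying $\fF$ gives $u=-\cT w+\Oi$. Since $\cG=1+m\cT+\Oi$ and $w=mu-y$, it follows that
\[
\cG u=\cT y+\Oi\qquad\text{and}\qquad\cG w=-y+\Oi
\]
in $L^2(\Sph^2)$. The first relation is \eqref{eq:redeq}. The second one gives
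\[
-\ip uy=-\frac1m\ip{w+y}y=\frac1m\ip w{\cG w}-\frac{\|y\|^2}m+\Oi\,.
\]
The first term in \eqref{eq:Epsi} vanishes for a minimizer. By \eqref{eq:W} and \eqref{eq:apriori}, $\|y\|^2/m\le Ck^{-1}\log k\int W(|u|^2)$, which is at most $\frac12\int W(|u|^2)$ for large $k$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\cE\le C\eta+\Oi$.
\end{prop}

\begin{proof}
Let $v$ be an even function on $\Sph^2$ with $|v|\le f$, and put
\[
\kappa=\big\||v|-f\big\|^2+\frac1k\sum_\ell(\ell-\ell_*)^2\|v_\ell\|^2\,.
\]
We first show that
\begin{equation}\label{eq:kappa}
\cE\le C\kappa\log^2k+\Oi\,.
\end{equation}
Let $u$ be the projection of $v$ onto the degrees with $|\ell-\ell_*|\le\sqrt k$. Then $\|u-v\|^2\le\kappa$ and $\|u\|_\infty\le k^C$. By \eqref{eq:W},
\begin{equation}\label{eq:trial1}
\int_{\Sph^2}W(|u|^2)+\|y\|^2\le C\kappa\log^2k\,.
\end{equation}
On these degrees $\cT$ is invertible, by Lemma \ref{lem:spec}(a). The eigenvalues of $g=-\cT^{-1}-m$ satisfy $|g_\ell|\le C(\ell-\ell_*)^2/k+\Oi\le C$. Hence
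\begin{equation}\label{eq:trial2}
|\ip u{gu}|+\|gu\|^2\le C\kappa+\Oi\,.
\end{equation}

Put $w_0=-\cT^{-1}u$ and $\psi=-\frac k2T_c\,\sT\fF^*w_0$. Then $\fF\psi=T_cu$ and $\|\psi\|_\cY\le k^CT_c$, so \eqref{eq:alpha} and \eqref{eq:Epsi} apply. We have $w-w_0=-\zeta$ with $\zeta=gu+y$. By \eqref{eq:alpha} and \eqref{eq:LS},
\[
2V\alpha=-\psi+V\Phi\,,\qquad\Phi=-\frac k2T_c\,\fF^*\zeta+\rho\,.
\]
Using $2K_T^\Delta\alpha=\psi$, we find
\[
4\ip\alpha{(K_T^\Delta+V)\alpha}=\ip{2\alpha}{V\Phi}=-\ip\psi\Phi+\ip\Phi{V\Phi}\,.
\]
The restriction theorem \cite{tomas} and scaling give $\|\fF^*\zeta\|_{L^6(\R^3)}\le Ck^{-1/2}\|\zeta\|$. Since $V\in L^{3/2}$, we obtain
\[
\frac8{kT_c^2}\ip\alpha{(K_T^\Delta+V)\alpha}\le\ip u{gu}+\ip uy+C\|\zeta\|^2+\Oi\,.
\]
The term $\ip uy$ cancels in \eqref{eq:Epsi}. Since $\cE\le\cE(\psi)$, \eqref{eq:kappa} follows from \eqref{eq:trial1} and \eqref{eq:trial2}.

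It remains to choose $v$. If $\ell_*=0$, take $v=f$, so that $\kappa=0$. Otherwise let $\lambda^2=\ell_*(\ell_*+1)$ and $\delta=(k\ell_*^2)^{-1/4}$. Fix a smooth non--decreasing function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. With $\theta=\arccos\omega_3$, put
\[
v(\omega)=v^+(\omega)+v^+(-\omega)\,,\qquad v^+=f\,\chi_\delta\,\E^{\I\lambda\theta}\,,\qquad\chi_\delta(\omega)=\chi(\omega_1/\delta)\,.
\]
The two terms have disjoint supports, so $|v|\le f$ and $\||v|-f\|^2\le C\delta$. We compute
\[
(\lambda^2-\cL)v^+=f\E^{\I\lambda\theta}\big(-\cL\chi_\delta+2\I\lambda\nabla\theta\cdot\nabla\chi_\delta+\I\lambda\chi_\delta\cot\theta\big)\,.
\]
Here $\|\cL\chi_\delta\|^2\le C\delta^{-3}$. Since $\nabla\theta\cdot\nabla\omega_1=\omega_1\cot\theta$, the other two terms are bounded by $C\lambda|\cot\theta|$. They are supported where $\sin\theta\ge\delta$. Thus
\[
\|(\lambda^2-\cL)v\|^2\le C(\delta^{-3}+\lambda^2\log k)\,.
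\]
As $|\lambda^2-\ell(\ell+1)|\ge\lambda|\ell-\ell_*|$, we conclude that
\[
\kappa\le C\Big(\delta+\frac1{k\lambda^2\delta^3}+\frac{\log k}k\Big)\le C\delta\,.
\]
In the last step we used $\ell_*\le Ck$, which gives $\delta\ge ck^{-3/4}$.
\end{proof}

\noindent
Propositions \ref{prop:apriori}, \ref{prop:lower} and \ref{prop:upper} together prove Lemma \ref{lem:main}.

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

We now prove Lemmas \ref{lem:spec}, \ref{lem:zero} and \ref{lem:local}. The first proof also establishes $H+V\ge H/2$.

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Put $\epsilon_k=k^{-1}\log^2k$, $s_\ell=t_{\ell+1}-t_\ell$ and $s_{-1}=0$. For smooth $V$ we shall show that, uniformly in $\ell\ge0$,
\begin{align}
4\pi k\,t_\ell&=X(\ell/k)+O(\epsilon_k)\,,\label{eq:t0}\\
4\pi k^3(s_\ell-s_{\ell-1})&=X''(\ell/k)+O(\epsilon_k)\,.\label{eq:t2}
\end{align}

\emph{Step 1: The Born series for smooth $V$.}
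By \eqref{eq:trace},
\[
\|\fF\jx^{-1}\|\le\frac1k\,,\qquad\|\jx^{-1}H^{-1}\jx^{-1}\|\le\int_0^\infty\frac{\ud r}{|r^2-k^2|+\Lambda}\le C\epsilon_k\,.
\]
Hence $H+V\ge H/2$, and
\begin{equation}\label{eq:born}
\cT=\frac k2\sum_{j\ge0}\fF V(-H^{-1}V)^j\fF^*\,,
\end{equation}
where the $j$--th term has norm at most $Ck^{-1}(C\epsilon_k)^j$. The same expansion shows $\|\jx^2\sT\jx\|\le C$. The Hilbert--Schmidt norm of $\fF\jx^{-2}$ is bounded independently of $k$. Therefore
\begin{equation}\label{eq:HS}
\sum_\ell(2\ell+1)t_\ell^2=\|\cT\|_{\rm HS}^2\le C\,.
\end{equation}

Let $U=V$ or $U=\nabla^2V$, and let $X_U$ be its X--ray transform. By the Funk--Hecke formula, $\frac k2\fF U\fF^*$ has the eigenvalues
\[
\frac k{2\sqrt{2\pi}}\int_0^\pi\hat U\big(2k\sin\tfrac\theta2\big)P_\ell(\cos\theta)\sin\theta\ud\theta\,,
\]
with $P_\ell$ the Legendre polynomials. Both $\hat U$ and its derivative decay faster than any power. Hilb's formula \cite[Theorem 8.21.6]{szego} implies $|P_\ell(\cos\theta)-J_0((\ell+\frac12)\theta)|\le C\theta^2$ uniformly in $\ell$ and $\theta\in[0,\pi]$. By \eqref{eq:hankel}, the eigenvalues therefore equal
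\begin{equation}\label{eq:firstborn}
\frac1{4\pi k}X_U\Big(\frac{\ell+1/2}k\Big)+O(k^{-3})=\frac1{4\pi k}X_U(\ell/k)+O(k^{-2})\,.
\end{equation}
Together with \eqref{eq:born}, this proves \eqref{eq:t0}.

\emph{Step 2: A sum rule.}
Translations commute with $H$. So replacing $V$ by $V(\cdot+a)$ multiplies the integral kernel of $\cT$ by $\E^{\I ka\cdot(\omega-\omega')}$. We take the Laplacian in $a$ at $a=0$. This multiplies the kernel by $2k^2(\omega\cdot\omega'-1)$. By the recurrence relation of the Legendre polynomials, the resulting operator has the eigenvalues
\[
\frac{2k^2}{2\ell+1}\big((\ell+1)s_\ell-\ell s_{\ell-1}\big)\,.
\]
On the other hand, we can differentiate \eqref{eq:born} term by term. The $j$--th term produces at most $3(j+1)^2$ terms in which some factors $V$ are replaced by derivatives. These obey the same bound as before. So the resulting operator equals $\frac k2\fF(\nabla^2V)\fF^*+O(\epsilon_k/k)$. The X--ray transform of $\nabla^2V$ is the Lipschitz function $Z(b)=X''(b)+X'(b)/b$. By \eqref{eq:firstborn},
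\begin{equation}\label{eq:poisson}
4\pi k^3\big((\ell+1)s_\ell-\ell s_{\ell-1}\big)=(\ell+\tfrac12)\big(Z(\ell/k)+O(\epsilon_k)\big)\,.
\end{equation}
For $\ell=0$ this is \eqref{eq:t2}, since $Z(0)=2X''(0)$. For $\ell\ge1$ put $b=\ell/k$. Summing \eqref{eq:poisson} from $0$ to $\ell-1$ and using $\int_0^brZ(r)\ud r=bX'(b)$ gives
\[
4\pi k^3s_{\ell-1}=\ell\big(X'(b)/b+O(\epsilon_k)\big)\,.
\]
Subtracting this from \eqref{eq:poisson}, we get
\[
4\pi k^3(\ell+1)(s_\ell-s_{\ell-1})=(\ell+1)\big(X''(b)+O(\epsilon_k)\big)+\tfrac12\big(X'(b)/b-X''(b)\big)\,.
\]
The last term is $O(b)$, and \eqref{eq:t2} follows.

\emph{Step 3: Singular cores.}
Suppose that $V\ge-C_0$ is not smooth at the origin. By Definition \ref{def:adm}(c) and Fatou's lemma, there are $\varepsilon,\sigma>0$ such that $X>X_*+\sigma$ on $[0,2\varepsilon]$. With $\chi$ as in the proof of Proposition \ref{prop:upper}, let
\[
V_0=\chi(|x|/a)(V+C_0)-C_0\le V\,.
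\]
This potential is smooth and equals $V$ for $|x|\ge2a$. Its X--ray transform $X_0$ is continuous and increases to $X$ as $a\downarrow0$. By compactness we can fix $a\le\varepsilon/16$ such that $X_0>X_*+\sigma$ on $[0,2\varepsilon]$. In particular $H+V\ge H+V_0\ge H/2$. Let $t^0_\ell$ be the eigenvalues belonging to $V_0$. We claim that
\begin{equation}\label{eq:core}
t_\ell\ge t_\ell^0\quad\text{for all }\ell\,,\qquad t_\ell=t_\ell^0+\Oi\quad\text{uniformly for }\ell\ge\varepsilon k\,.
\end{equation}

Let $Y$ be a normalized spherical harmonic of degree $\ell$. By \eqref{eq:square}, $2t_\ell/k$ is the minimum over $\beta$ of $\ip\beta{H\beta}+\int V|\beta+\fF^*Y|^2$. This gives the first claim. Let $\beta_0$ be the minimizer for $V_0$, and put $\Psi=\beta_0+\fF^*Y$. Then
\[
t_\ell\le t_\ell^0+\frac k2\int(V-V_0)|\Psi|^2\,,\qquad\Psi=\fF^*Y-H^{-1}V_0\Psi\,.
\]
It thus suffices to show $\Psi(x)=\Oi$ for $|x|\le\varepsilon/8$ and $\ell\ge\varepsilon k$.

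By Step 1, $V_0\Psi$ is bounded in $L^1\cap L^2$. So $\hat\Psi$ is a finite complex measure, and its total variation on $\{|p|\le k+1\}$ is at most $k^2$. Consider the weight $\varrho(p)=\min\{R,(1+(|p|-k)_+)^N\}$ with $R\ge1$. It satisfies $\varrho(p)\le\varrho(q)(1+|p-q|)^N$. Since $\hat V_0$ decays rapidly and $H\ge2k$ for $|p|\ge k+1$,
\[
\int\varrho\,|\hat\Psi|\le2^Nk^2+\frac{C_N}k\int\varrho\,|\hat\Psi|\,.
\]
Letting $R\to\infty$, we see that the total variation of $\hat\Psi$ on $\{|p|\ge2k\}$ is $\Oi$, and that on $\R^3$ it is at most $Ck^2$. For $|p|\le2k$ we use that $\Psi$ has angular momentum $\ell$. In the Fourier inversion formula we may then replace $\E^{\I p\cdot x}$ by its component of degree $\ell$. For $z=|p||x|\le\ell/4$, the modulus of this component is at most
\[
(2\ell+1)\,|j_\ell(z)|\le(2\ell+1)\frac{z^\ell}{(2\ell+1)!!}\le(2\ell+1)\,2^{-\ell}\,,
\]
where $j_\ell$ is the spherical Bessel function. This proves \eqref{eq:core}.

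Consequently, \eqref{eq:t0} and \eqref{eq:t2} remain true for $\ell\ge2\varepsilon k$, while $4\pi k\,t_\ell\ge X_*+\sigma/2$ for $\ell\le2\varepsilon k$.

\emph{Step 4: Conclusion.}
The first two statements of (a) follow from \eqref{eq:t0} and Step 3, because $X(b)\to0>X_*$ as $b\to\infty$. By \eqref{eq:t2}, $s_\ell-s_{\ell-1}=O(k^{-3})$ near $\ell_*$. If $\ell_*\ge2$, minimality gives
\begin{equation}\label{eq:signs}
s_{\ell_*}+s_{\ell_*+1}\ge0\ge s_{\ell_*-1}+s_{\ell_*-2}\,,
\end{equation}
and hence $s_{\ell_*}=O(k^{-3})$. If $\ell_*\le1$, the same bound follows from $s_{-1}=0$. Summing twice proves the last statement of (a).

Under the assumptions of (b), $s_\ell-s_{\ell-1}\ge ck^{-3}$ for $\ell/k$ in a fixed neighborhood of $b_*$. Outside this neighborhood, $t_\ell-t_*\ge c/k$ by \eqref{eq:t0} and Step 3. If $b_*>0$, summing twice and using \eqref{eq:signs} gives the claimed bound. If $b_*=0$, then $V$ is smooth, and $s_{-1}=0$ gives $s_\ell\ge c(\ell+1)k^{-3}$ in the neighborhood. So $\ell_*=0$, and the bound holds for all $\ell$.

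Finally, (c) follows from \eqref{eq:HS} and \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
Write $\mathcal D=1-\lambda^{-2}\cL$. Let $\sigma>\|\mathcal Dv\|_\infty$, and suppose that $|v|\ge2\sigma$ everywhere. The sphere is simply connected, so $v=|v|\E^{\I\vartheta}$ with a continuous real function $\vartheta$. After multiplying $v$ by a constant phase, we may assume $\max\vartheta=\pi/4$. Put
\[
\Omega=\{\vartheta>0\}\,,\qquad A_1=\operatorname{Im}v+\sigma\,,\qquad A_2=\operatorname{Re}v-\sigma\,.
\]
Both functions are positive on $\overline\Omega$, and $\mathcal DA_1>0>\mathcal DA_2$. At a point with $\vartheta=\pi/4$ we have $A_1/A_2>1$. On $\partial\Omega$ we have $A_1/A_2=\sigma/(|v|-\sigma)\le1$. So the maximum $q$ of $A_1/A_2$ over $\overline\Omega$ is attained at a point of $\Omega$. There $A_1-qA_2$ has a local maximum with value zero, and hence $\mathcal D(A_1-qA_2)\le0$. This contradicts $\mathcal DA_1>0>\mathcal DA_2$. Thus $\min|v|<2\sigma$.
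\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We test the first formula against $\phi\in\cY$ and write $\ud p=\frac12|p|\ud\xi\ud\omega$. We must compare
\[
\int_{\R^3}\overline{\hat\phi}\,\hat\psi\,\Big(\frac1{K_T^\Delta}-\frac1H\Big)\ud p
\]
with the expression in which $|p|$ is replaced by $k$ in $\hat\phi$, $\hat\psi$, $\Delta$ and the Jacobian, and $\xi$ runs over $\R$.

By assumption $|\xi|\le K_T^\Delta\le H$, so the bracket is at most $\Lambda/\xi^2$. By \eqref{eq:Y}, the region $|\xi|\ge\Lambda^{1/2}$ contributes at most $Ck\Lambda^{1/2}\|\phi\|_\cY\|\psi\|_\cY$ to each of the two expressions.

For $|\xi|\le\Lambda^{1/2}$ we have $||p|-k|\le|\xi|/k$. The maps $z\mapsto z/K_T^z$, $z\mapsto z/K_T$ and $z\mapsto z/H$ vanish at $0$ and are Lipschitz on $\mathbb C$ with constant $1/|\xi|$. For the first map this holds because $r/K_T^r$ increases and $1/K_T^r$ decreases with $r\ge0$. By \eqref{eq:Y}, the two integrands with respect to $\ud\xi\ud\omega$ therefore differ by at most $C\|\phi\|_\cY\|\psi\|_\cY$. The difference of the integrals over this region is at most $C\Lambda^{1/2}\|\phi\|_\cY\|\psi\|_\cY$. Since $\Lambda=\Oi$, the first formula follows.

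For the second formula, \eqref{eq:dK} gives
\[
0\le\partial_rB\le C\min\Big\{\frac r{|\xi|},\frac{r^3}{|\xi|^3}\Big\}\,,\qquad0\le B\le C\min\Big\{\frac{r^2}{|\xi|},\frac{r^4}{|\xi|^3}\Big\}\,.
\]
We split the integrals in the same way. The region $|\xi|\ge\Lambda^{1/2}$ contributes at most $Ck\|\Delta\|_\infty^4/\Lambda\le Ck\Lambda\|\psi\|_\cY^2$ to each side. In the remaining region the integrands differ by at most $C\|\psi\|_\cY^2$, so the integrals differ by at most $C\Lambda^{1/2}\|\psi\|_\cY^2$.
\end{proof}

\end{document}
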